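# A resolvent proof of the Lorentzian Callias index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that a strongly Callias-type operator on a spatially non-compact globally hyperbolic manifold is Fredholm under Atiyah–Patodi–Singer (APS) boundary conditions, and has the same index as its Wick rotation. We give a short proof of the full theorem. The Fredholm property comes from one resolvent identity. No Fourier integral operators, pseudodifferential operators or finite propagation speed arguments are used.

## 1. Introduction

### The theorem

Let $\Sigma$ be an odd-dimensional manifold, possibly non-compact. Give $M=[0,1]\times\Sigma$ the metric $-N^2dt^2+g_t$, where $N>0$ and the $g_t$ are complete. Let $E=E^+\oplus E^-$ be a graded Dirac bundle with Dirac operator $D$. Let $\beta$ be Clifford multiplication by the past unit normal, and let $\Phi$ be a self-adjoint potential.

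On sections of $E^+$, the operator $\mathcal D=D+i\beta\Phi$ and its elliptic Wick rotation $\check{\mathcal D}$ have the form
$$
\mathcal D=\beta\,(N^{-1}\nabla_t-iA_t+h),\qquad
\check{\mathcal D}=-i\beta\,(N^{-1}\nabla_t+A_t+\check h). \tag{1}
$$
Here $A_t=D_t-\Phi_t$, where $D_t$ is the Dirac operator of $\Sigma_t=\{t\}\times\Sigma$. The bundle maps $h,\check h$ are mean curvature terms, which vanish where the data are products. The hypotheses of [Br] are as follows.

* There is a compact $K\subset\Sigma$ such that, outside $[0,1]\times K$, we have $N=1$ and the metric, the Dirac bundle and $\Phi$ are products.
* $A_0$ is of strongly Callias type [BrS]. That is, the anticommutator $\{D_0,\Phi_0\}$ is a bundle map, and $q=\Phi_0^2-|\{D_0,\Phi_0\}|$ tends to $+\infty$ at infinity.

The APS conditions are
$$1_{[0,\infty)}(A_0)u(0)=0,\qquad 1_{(-\infty,0]}(A_1)u(1)=0 .$$
The *finite energy space* $FE$ consists of the sections $u$ that are continuous in $t$ with values in $L^2(\Sigma_t)$ and satisfy $\mathcal Du\in L^2(M)$. Imposing the APS conditions on $FE$ defines $\mathcal D_{APS}$. Imposing them on the maximal domain $\{u\in L^2:\check{\mathcal D}u\in L^2\}$ defines $\check{\mathcal D}_{APS}$. Both operators map to $L^2(M,E^-)$.

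Let $Q:u(0)\mapsto u(1)$ be the evolution operator of $\mathcal Du=0$. Let $Q_{--}$ be its component from $\operatorname{ran}1_{(-\infty,0)}(A_0)$ to $\operatorname{ran}1_{(-\infty,0]}(A_1)$. Write $\operatorname{sf}(A)$ for the spectral flow of $(A_t)$.

**Theorem 1** ([Br, 5.2, 5.6, 5.10, 5.12]). *The operators $\mathcal D_{APS}$, $Q_{--}$ and $\check{\mathcal D}_{APS}$ are Fredholm, and*
$$
\operatorname{ind}\mathcal D_{APS}=\operatorname{ind}Q_{--}=\operatorname{sf}(A)-\dim\ker A_1=\operatorname{ind}\check{\mathcal D}_{APS}. \tag{2}
$$
*This number equals*
$$
\int_M\alpha_{AS}(\check{\mathcal D})+\int_{\Sigma_1}\theta-\int_{\Sigma_0}\theta+\frac{\eta-\dim\ker A_0-\dim\ker A_1}{2}. \tag{3}
$$

In (3), $\alpha_{AS}$ is the Atiyah–Singer integrand and $\eta$ is the Braverman–Shi eta invariant of $A_1$ relative to $A_0$. To define $\theta$, deform the data on a compact set, keeping $A_0$ and $A_1$, to get an operator $\check{\mathcal D}^0$ that is a product near $\partial M$. Then $\theta$ is the compactly supported transgression form, with sign fixed by $d\theta=\alpha_{AS}(\check{\mathcal D}^0)-\alpha_{AS}(\check{\mathcal D})$.

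(The arXiv text of [Br] prints a factor $i$ before $A_t$ in $\check{\mathcal D}$, which would destroy ellipticity, and the opposite sign for $d\theta$. We have corrected these misprints.)

### Previous proofs

The main difficulty is to show that the off-diagonal components $Q_{+-}$ and $Q_{-+}$ are compact.

* For closed $\Sigma$ the theorem is due to Bär and Strohmaier [BäS]. They show that these components are Fourier integral operators of order $-1$.
* Braverman [Br] uses that result. He controls infinity by finite propagation speed, a four-term cut-off decomposition and complex powers. His proof of (2) also uses the elliptic boundary theory and the variation formula for $\eta$ from [BrS].
* For closed $\Sigma$, Shen and Wrochna [SW] replace Fourier integral operators by a time-dependent pseudodifferential calculus and an Egorov theorem. They also treat infinite time intervals.
* Van den Dungen and Ronge [DR] give a functional-analytic proof of "index = spectral flow" in both signatures. In the Lorentzian case they *assume* the Fredholm property on every subinterval $[0,t]$, and they show that it does not follow from their other hypotheses. The recent equivariant theorem [IR] builds on these earlier results.

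To my knowledge, every previous proof of the Fredholm property in this setting uses microlocal calculus, even for closed $\Sigma$.

### What is new

The new step is Proposition 3, an elementary proof that the evolution conserves $\arctan A_t$ modulo compact operators. It replaces both the microlocal analysis and the analysis at infinity in [Br].

Here is the idea for $L=\partial_t-iA$. The operator $2\arctan A$ is the integral of $R=(A-i\lambda)^{-1}$ over $|\lambda|\ge1$. The commutator $[L,R]=-R\dot AR$ is compact, but its bound $O(\lambda^{-1})$ is not integrable. However,
$$
[L,R]+\dot AR^2=[L,Y]-\dot Y,\qquad Y=iR\dot AR^2. \tag{4}
$$
Both $Y$ and $\dot Y$ are $O(\lambda^{-2})$, and $\dot AR^2$ can be integrated explicitly.

The correction $Y$ is modelled on the integration by parts in the adiabatic theorem [K1, ASY]. A statement like Proposition 3 is proved microlocally, for closed $\Sigma$, in [SW]. The index computations in §§4–5 adapt ideas of [APS, RS, BäS, DR]. We give them in full, so no index theorem and no theory of elliptic boundary problems is quoted.

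Besides basic functional analysis, we use local elliptic regularity, Rellich's lemma, essential self-adjointness on complete manifolds, and Kato's existence theorem for propagators.

## 2. Reduction to a fixed Hilbert space

Choose a Hermitian connection on $E^+$ that is the product connection outside $[0,1]\times K$. Use its parallel transport along the $t$-lines, and multiply by $(d\mathrm{vol}_{g_t}/d\mathrm{vol}_{g_0})^{1/2}$. This identifies $L^2(\Sigma_t,E^+)$ unitarily with $\mathcal H=L^2(\Sigma_0,E^+)$. Up to bounded invertible left factors, the operators (1) become
$$
L=\partial_t-iNA+V,\qquad \check L=\partial_t+NA+\check V .
$$
Let $\mathcal P^k$ denote the families of differential operators on $\Sigma$ of order at most $k$ whose coefficients are smooth on $M$ and supported in $[0,1]\times K$. Then
$$A-A_0\in\mathcal P^1,\qquad N-1,\ V,\ \check V\in\mathcal P^0 .$$

Each $A_t$ is essentially self-adjoint on $C_c^\infty$, because $g_t$ is complete [Ch]. By the elliptic estimate near $K$, the closures have a common domain $W$, with $H^1_{\rm comp}\subset W\subset H^1_{\rm loc}$. Elements of $\mathcal P^1$ are smooth maps $[0,1]\to B(W,\mathcal H)$, so the graph norms of the $A_t$ are uniformly equivalent. Elements of $\mathcal P^0$ preserve $W$.

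Since $\|A_0u\|^2\ge\langle qu,u\rangle$ and $q\to\infty$, bounded sets in $W$ have uniformly small tails in $\mathcal H$. By Rellich's lemma, $W\subset\mathcal H$ is compact.

For real $\lambda$ with $|\lambda|\ge1$, put $R=(A_t-i\lambda)^{-1}$. This operator is compact. Since $\|A_tR\|\le1$, we have
$$
R=O(\lambda^{-1}),\qquad PR=O(1)\quad\text{for }P\in\mathcal P^1. \tag{5}
$$
All $O$-estimates refer to the operator norm on $\mathcal H$ and are uniform in $t$.

For a family $S$, the commutator $[\partial_t+B,S]$ means $\dot S+BS-SB$. We have
$$
C:=[L,A]=\dot A-i[N,A]A+[V,A]\in\mathcal P^1,\qquad [L,R]=-RCR. \tag{6}
$$
Likewise $[\check L,R]=-R\check CR$ with $\check C=[\check L,A]\in\mathcal P^1$.

Commutators involving $R$ are computed on $W$. These computations are legitimate because elliptic regularity gives $RW\subset H^2_{\rm loc}$. Thus $R$, $AR$ and $PR$, for $P\in\mathcal P^1$, all preserve $W$.

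### The propagator

We use Kato's theorem in the following form ([Pa, Ch. 5, Theorem 4.8], applied in both time directions).

> Suppose the operators $B_t$ have a common domain $W$, that $t\mapsto B_tw$ is $C^1$ for each $w\in W$, and that the $B_t$ generate groups with $\|e^{sB_t}\|\le e^{c|s|}$. Then there are invertible operators $U_t$, with $U_0=1$, such that $U_t^{\pm1}$ are strongly continuous on both $\mathcal H$ and $W$, and for $w\in W$
> $$\partial_tU_tw=-B_tU_tw,\qquad \partial_tU_t^{-1}w=U_t^{-1}B_tw .$$

It applies to $B=-iNA+V$, because $N^{1/2}AN^{1/2}$ is self-adjoint on $W$ and differs from $NA$ by an element of $\mathcal P^0$. Hence
$$
L=U\,\partial_t\,U^{-1}\quad\text{on}\quad\mathcal S=C^1([0,1],\mathcal H)\cap C([0,1],W). \tag{7}
$$

**Lemma 2.** *$U$ is an isomorphism $H^1([0,1],\mathcal H)\to FE$, and $LU=U\partial_t$. In particular $Q=U_1$.*

*Proof.* Since $\mathcal S$ is dense in $H^1([0,1],\mathcal H)$, everything except surjectivity follows from (7).

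Given $u\in FE$, subtract $Uv$, where $v(0)=u(0)$ and $\dot v=U^{-1}Lu$. We may thus assume $u(0)=0$ and $Lu=0$. The formal adjoint $L^*$ has, up to sign, the same form as $L$. So $L^*w=0$ has a solution $w\in\mathcal S$ with any prescribed value in $W$ at any prescribed time.

As $C_c^\infty(\Sigma)$ is dense in $W$, we may test $Lu=0$ against $\phi(t)w$ for $\phi\in C_c^\infty(0,1)$. This shows that $\langle u(t),w(t)\rangle$ is constant, hence zero. So $u=0$. ∎

It follows that $\mathcal S$ is dense in $FE$. Defining $FE$ as a completion, as in [BäS, Br], therefore gives the same space.

## 3. The key step

For a family $S$, write $\widehat S_t=U_t^{-1}S_tU_t$. Suppose that $S$ is $C^1$ in $B(\mathcal H,W)$ and that $[L,S]$ extends to a norm-continuous family in $B(\mathcal H)$. Then (7) gives
$$
\widehat S_t-S_0=\int_0^t\widehat{[L,S]}\,ds, \tag{8}
$$
first on $W$ and then on $\mathcal H$ by density.

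Time integrals are taken in the strong sense. Such an integral of a bounded family of compact operators is compact, since by dominated convergence it sends weakly null sequences to null sequences.

**Proposition 3.** *For every $f\in C([-\infty,\infty])$, the map*
$$t\longmapsto U_t^{-1}f(A_t)U_t-f(A_0)$$
*is a norm-continuous path of compact operators.*

*Proof.* The functions with this property form a closed unital subalgebra of $C([-\infty,\infty])$. By the Weierstrass theorem it suffices to treat $f=\arctan$.

*The identity.* Put $G=iN^{-1}C\in\mathcal P^1$. Since $N$ is a scalar function, commuting it with a differential operator lowers the order. Hence
$$[L,G]=[NA,N^{-1}C]+\dot G+[V,G]=[A,C]+P$$
for some $P\in\mathcal P^1$. Let $Y=RGR^2$. The Leibniz rule and (6) give
$$
[L,Y]=R[A,C]R^2+Z,\qquad Z=RPR^2-RCRGR^2-RGRCR^2-RGR^2CR .
$$
In $Y$ and in each term of $Z$, every factor from $\mathcal P^1$ is followed by an $R$, and two further factors $R$ remain. So $Y$ and $Z$ are $O(\lambda^{-2})$ by (5). Also,
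$$R[A,C]R^2=R[A-i\lambda,C]R^2=CR^2-RCR=CR^2+[L,R].$$
Thus $[L,R]+CR^2=[L,Y]-Z$.

*Integration in $t$.* By (8),
$$
F_t(\lambda):=\widehat R_t-R_0+\int_0^t\widehat{CR^2}\,ds
=\widehat Y_t-Y_0-\int_0^t\widehat Z\,ds .
$$
The first expression is compact, and by (8) it is norm-continuous in $(t,\lambda)$. The second is $O(\lambda^{-2})$. Therefore $t\mapsto\int_{|\lambda|\ge1}F_t(\lambda)\,d\lambda$ is a norm-continuous path of compact operators.

*Integration in $\lambda$.* The spectral theorem gives
$$
\frac12\int_{1\le|\lambda|\le\Lambda}R\,d\lambda=\arctan A-\arctan\frac A\Lambda,\qquad
\frac12\int_{1\le|\lambda|\le\Lambda}R^2\,d\lambda=\frac{\Lambda}{A^2+\Lambda^2}-\frac1{A^2+1}.
$$
The operators $\arctan(A/\Lambda)$ and $C\Lambda(A^2+\Lambda^2)^{-1}$ are uniformly bounded, the latter by (5). As $\Lambda\to\infty$ they tend to zero on each vector of $W$, hence strongly. We obtain
$$
U_t^{-1}\arctan(A_t)U_t-\arctan A_0
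=\int_0^tU_s^{-1}C_s(1+A_s^2)^{-1}U_s\,ds+\frac12\int_{|\lambda|\ge1}F_t(\lambda)\,d\lambda .
$$
The operator $C(1+A^2)^{-1}=C(A-i)^{-1}\cdot(A+i)^{-1}$ is compact. So both terms on the right are norm-continuous paths of compact operators. ∎

## 4. The Lorentzian index

Fix $\varepsilon>0$ such that $A_0$ has no eigenvalue in $[-\varepsilon,0)$ and $A_1$ has none in $(0,\varepsilon]$. For $\tau\in[0,1]$ and real $a\notin\operatorname{spec}A_\tau$, put $\Pi_{\tau,a}=1_{(-\infty,a)}(A_\tau)$. Such pairs $(\tau,a)$ form an open set. Write $\Pi=\Pi_{0,-\varepsilon}$ and $\mathcal H_-=\operatorname{ran}\Pi$. The APS conditions are the case $(\tau,a)=(1,\varepsilon)$ of
$$
(1-\Pi)u(0)=0,\qquad\Pi_{\tau,a}u(\tau)=0. \tag{9}
$$
Let $n_\tau I$ be the number of eigenvalues of $A_\tau$ in an interval $I$, counted with multiplicity. One lemma computes both indices.

**Lemma 4.** *Let $j(\tau,a)\in\mathbb Z\cup\{-\infty\}$ be defined for $a\notin\operatorname{spec}A_\tau$. Suppose that*

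1. *$j(\tau,a)$ is locally constant in $\tau$;*
2. *$j(\tau,a)=j(\tau,b)+n_\tau(a,b)$ for $a<b$;*
3. *$j(0,-\varepsilon)=0$.*

*Then $j(1,\varepsilon)=\operatorname{sf}(A)-\dim\ker A_1$.*

*Proof.* Choose $0=t_0<\dots<t_m=1$ and $a_k>0$ with $a_k\notin\operatorname{spec}A_t$ for $t\in[t_{k-1},t_k]$. By definition [Ph],
$$\operatorname{sf}(A)=\sum_k\big(n_{t_k}[0,a_k)-n_{t_{k-1}}[0,a_k)\big).$$
By property 2, $J(\tau)=j(\tau,a)+n_\tau[0,a)$ does not depend on $a>0$. By properties 2 and 3, $J(0)=0$. By property 1, $J(t_k)$ is $J(t_{k-1})$ plus the $k$-th summand. So $\operatorname{sf}(A)=J(1)=j(1,\varepsilon)+\dim\ker A_1$. ∎

Fix $(\tau,a)$. For $t$ near $\tau$ we have $\Pi_{t,a}=f(A_t)$ for a single continuous $f$, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. The operator $f(A_0)-\Pi$ has finite rank. By Proposition 3, the idempotents
$$p_{t,a}=U_t^{-1}\Pi_{t,a}U_t$$
are norm-continuous in $t$, and $p_{t,a}-\Pi$ is compact. Hence $p_{\tau,a}:\mathcal H_-\to\operatorname{ran}p_{\tau,a}$ is Fredholm, with parametrix $\Pi$. Let $j(\tau,a)$ be its index. We check the three properties.

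1. For $t$ near $\tau$, the map $p_{\tau,a}:\operatorname{ran}p_{t,a}\to\operatorname{ran}p_{\tau,a}$ is an isomorphism, and $p_{\tau,a}p_{t,a}$ is close to $p_{\tau,a}$. So $j(t,a)=j(\tau,a)$.
2. We have $p_{\tau,a}=p_{\tau,a}p_{\tau,b}$, and $p_{\tau,a}:\operatorname{ran}p_{\tau,b}\to\operatorname{ran}p_{\tau,a}$ is onto with kernel of dimension $n_\tau(a,b)$.
3. $p_{0,-\varepsilon}$ is the identity on $\mathcal H_-$.

Now put $p=p_{1,\varepsilon}$, so that $Q_{--}=U_1p|_{\mathcal H_-}$. By Lemma 2, $\mathcal D_{APS}$ is equivalent to
$$\partial_t:\{v\in H^1([0,1],\mathcal H):v(0)\in\mathcal H_-,\ pv(1)=0\}\longrightarrow L^2([0,1],\mathcal H).$$
The kernel consists of the constants in $\ker(p|_{\mathcal H_-})$. The range is the preimage of $p\mathcal H_-$ under the bounded map $g\mapsto p\int_0^1g\,dt$, which is onto $\operatorname{ran}p$. So $\mathcal D_{APS}$ is Fredholm, with kernel and cokernel isomorphic to those of $Q_{--}$. Lemma 4 gives the first two equalities in (2).

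## 5. The Riemannian index

As in [APS], we replace the boundary conditions by cylindrical ends. Let $X=H^1(\mathbb R,\mathcal H)\cap L^2(\mathbb R,W)$. In this section $\|\cdot\|$ is the norm of $L^2=L^2(\mathbb R,\mathcal H)$. For $a\notin\operatorname{spec}A_\tau$, define $T=T_{\tau,a}:X\to L^2$ by
$$
T=\begin{cases}
T_-:=\partial_t+A_0+\varepsilon,& t<0,\\
\check L,&0\le t\le\tau,\\
T_+:=\partial_t+A_\tau-a,& t>\tau .
\end{cases}
$$
Accordingly, we take $A$ constant and $N=1$ on each side of $[0,\tau]$. On the whole line, $T_\pm:X\to L^2$ are isomorphisms, by the Fourier transform in $t$.

**Step 1: $T$ has finite-dimensional kernel and closed range** (compare [RS]). For $u$ in the dense subspace $C_c^\infty(\mathbb R,W)$, integration by parts gives
$$
\|N^{-1/2}(\dot u+NAu)\|^2=\|N^{-1/2}\dot u\|^2+\|N^{1/2}Au\|^2-\int_0^\tau\langle\dot Au,u\rangle\,dt .
$$
The last term is bounded by $c\|u\|_X\|u\|$. Hence
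$$
\|u\|_X\le c\,(\|Tu\|+\|u\|),\qquad u\in X. \tag{10}
$$
Take cut-offs $\chi_-(t)$ and $\chi_+(t)$, supported in $t<0$ and $t>1$, and equal to $1$ for $t\le-1$ and $t\ge2$ respectively. Then $\chi_\pm u=T_\pm^{-1}(\chi_\pm Tu+\dot\chi_\pm u)$. So $\|u\|$ in (10) can be replaced by $\|u\|_{L^2([-1,2],\mathcal H)}$. The restriction $X\to L^2([-1,2],\mathcal H)$ is compact, because $W\subset\mathcal H$ is. This proves the claim.

Thus $\check\jmath(\tau,a)=\operatorname{ind}T_{\tau,a}\in\mathbb Z\cup\{-\infty\}$ is defined. The index is constant along norm-continuous paths of such operators [K2, Theorem IV.5.17]. In particular, it is unchanged when $(N,\check V)$ is deformed linearly to $(1,0)$. After this deformation $T_{\tau,a}$ is norm-continuous in $\tau$, since $X\subset L^\infty(\mathbb R,\mathcal H)$. So $\check\jmath$ has property 1 of Lemma 4. Property 3 holds because $T_{0,-\varepsilon}=T_-$.

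**Step 2: if $u\in L^2$ and $Tu\in L^2$ as distributions, then $u\in X$.** We use Friedrichs' regularisation argument. Let $W'\supset\mathcal H$ be the antidual of $W$. By duality, $NA$ maps $\mathcal H$ to $W'$, and $R$ maps $W'$ to $\mathcal H$ with Lipschitz dependence on $t$.

The equation gives $u\in H^1(\mathbb R,W')$. Hence $u_\lambda=-i\lambda Ru$ lies in $X$, and $u_\lambda\to u$ in $L^2$ as $\lambda\to\infty$. Setting $\check C=0$ outside $[0,\tau]$, we have
$$Tu_\lambda=-i\lambda R\,(Tu-\check CRu).$$
By (5) this is bounded in $L^2$. By (10), $u_\lambda$ is bounded in $X$. So $u\in X$.

**Step 3: comparison with the boundary problem.** Let $\tau>0$. If $u$ and $\check Lu$ lie in $L^2([0,\tau],\mathcal H)$, then $u\in H^1([0,\tau],W')$. So $u$ has boundary values in $W'$, and (9) makes sense. Let $\check L_{\tau,a}$ be $\check L$ on those $u$ that satisfy (9). Thus $\check L_{1,\varepsilon}$ is equivalent to $\check{\mathcal D}_{APS}$.

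We claim that restriction to $[0,\tau]$ is a bijection
$$X_0:=\{u\in X:Tu=0\text{ outside }[0,\tau]\}\longrightarrow\operatorname{dom}\check L_{\tau,a}.$$
Expand $u$ in an orthonormal eigenbasis of $A_\tau-a$, with eigenvalues $\mu_k\neq0$ and coefficients $u_k(t)$. The only continuation of $u$ to $t>\tau$ that solves $Tu=0$ is
$$u_k(t)=e^{-\mu_k(t-\tau)}u_k(\tau).$$
It is square-integrable exactly when $u_k(\tau)=0$ for all $\mu_k<0$ and $\sum_k|u_k(\tau)|^2/|\mu_k|<\infty$. The first condition is the boundary condition at $\tau$. The second is automatic, because the one-dimensional trace inequality gives
$$\frac{|u_k(\tau)|^2}{|\mu_k|}\le c\int_0^\tau\Big(|u_k|^2+\frac{|\dot u_k|^2}{\mu_k^2}\Big)dt,$$
and the right side is summable. The same argument applies at $t=0$. The continued function is continuous in $W'$, so $Tu\in L^2$, and $u\in X$ by Step 2. This proves the claim.

Regard $L^2_\tau=L^2([0,\tau],\mathcal H)$ as a subspace of $L^2$. The claim gives
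$$\ker T\cong\ker\check L_{\tau,a},\qquad TX\cap L^2_\tau=\operatorname{ran}\check L_{\tau,a}.$$
Moreover $TX+L^2_\tau=L^2$. To see this, let $\chi$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge\tau$. For $g\in L^2$, the function $v=\chi T_-^{-1}g+(1-\chi)T_+^{-1}g$ satisfies $Tv=g$ outside $[0,\tau]$. So the cokernels are isomorphic too, and $\check L_{\tau,a}$ has closed range and index $\check\jmath(\tau,a)$.

**Step 4: conclusion.** For $a<b$ and $\tau>0$, the domain of $\check L_{\tau,b}$ has codimension $n_\tau(a,b)$ in that of $\check L_{\tau,a}$. Indeed, a complement is spanned by the functions $t\mapsto te$, where $e$ is an eigenvector of $A_\tau$ with eigenvalue in $(a,b)$. This proves property 2 for $\tau>0$. It extends to $\tau=0$, since all three of its terms are locally constant in $\tau$.

Lemma 4 now gives $\operatorname{ind}\check{\mathcal D}_{APS}=\operatorname{sf}(A)-\dim\ker A_1$. This is finite, so $\check{\mathcal D}_{APS}$ is Fredholm, and (2) is proved.

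## 6. The eta formula

The deformation from $\check{\mathcal D}$ to $\check{\mathcal D}^0$ gives a norm-continuous path of operators $T_{1,\varepsilon}$. So their APS indices agree. The relative eta invariant is *defined* in [BrS] by
$$
\eta=2\Big(\operatorname{ind}\check{\mathcal D}^0_{APS}-\int_M\alpha_{AS}(\check{\mathcal D}^0)\Big)+\dim\ker A_0+\dim\ker A_1 ,
$$
and is shown there to depend only on $A_0$ and $A_1$. By Stokes' theorem,
$$\int_M\alpha_{AS}(\check{\mathcal D}^0)=\int_M\alpha_{AS}(\check{\mathcal D})+\int_{\Sigma_1}\theta-\int_{\Sigma_0}\theta .$$
Together these give (3), as in [Br]. This completes the proof of Theorem 1. ∎

**Remark.** The proof of (2) allows arbitrary $V,\check V\in\mathcal P^0$, so the evolution need not be unitary. When $N=1$ and $V=0$, it needs no geometry. Let $A\in C^2([0,1],B(W,\mathcal H))$ be any family of self-adjoint operators whose common domain $W$ is compactly embedded in $\mathcal H$. Identity (4) then replaces the first part of the proof of Proposition 3, with $C=\dot A$ and $Z=\dot Y$. Section 4 shows that $(\partial_t-iA)_{APS}$ is Fredholm. So the Fredholm hypothesis in the main theorem of [DR] holds automatically for such families.
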